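\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{SolvableTheorem}{Theorem~\ref{thm: solvable}}
\newtheorem*{SimpleProposition}{Proposition~\ref{prop: simple}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ntr}{Ntr}
\DeclareMathOperator{\Str}{Str}
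\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\TSp}[1]{T\Sp_{#1}(\F_p)}
\newcommand{\TGL}[1]{T\GL_{#1}(\F_p)}

\newcommand{\SolvableText}{Let $H\subseteq U(n)$ be a closed subgroup such that $\pi_0H$ is solvable. Then $\bigl((\Lcal_n)^H\bigr)^\diamond$ is $C$-equivariantly homotopy equivalent to a finite wedge of standard summands.}
\newcommand{\SimpleText}{The conclusion of Theorem~\ref{thm: solvable} is false for the regular representation of every nonabelian finite simple group. It remains false if the group $E$ in Definition~\ref{def: standard} is allowed to be an arbitrary closed subgroup.}

\begin{document}

\title[Fixed points of solvable subgroups]{Fixed points of solvable subgroups of $U(n)$ on decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

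\begin{abstract}
Let $\Lcal_n$ be the space of proper orthogonal decompositions of $\C^n$, and let $H\subseteq U(n)$ be a closed subgroup with solvable component group. We show that the unreduced suspension of $(\Lcal_n)^H$ splits, equivariantly for the centralizer of $H$, as a wedge of spaces induced from suspensions of the spaces $\Lcal_m$. It is a wedge of spheres when $\C^n$ is multiplicity free. For every $p$-toral subgroup we give the splitting in closed form and without the suspension. For the coisotropic subgroups of $\Gamma_k$, where Arone and Lesh identified a retract, we find the whole fixed point space together with the action of the normalizer. The splitting fails for the regular representation of every nonabelian finite simple group.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{proper orthogonal decomposition} of $\C^n$ we mean a way of writing $\C^n$ as the sum of two or more nonzero, mutually orthogonal subspaces, taken in no particular order. Refinement makes these decompositions into a topological poset $\Lcal_n$ on which $U(n)$ acts. We use the same symbol for the poset and its realization. Our subject is the homotopy type of the fixed point spaces $(\Lcal_n)^H$.

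The space $\Lcal_n$ arose in Arone's description of the Weiss derivatives of $BU(-)$ \cite{Arone}, as the unitary counterpart of the partition complex. Its fixed point spaces enter the rank filtration of equivariant $K$-theory \cite{HO}, and those of $p$-toral subgroups control its $p$-local Bredon homology \cite{ADL}. For the partition complex, Arone and Brantner \cite{AB} computed the fixed points of all $p$-subgroups and reduced the general case to intervals in subgroup lattices. For $\Lcal_n$, Bergner, Joachimi, Lesh, Stojanoska and Wickelgren \cite{BJLSW} studied which $p$-toral subgroups have contractible fixed point spaces.

The closest earlier work is that of Arone and Lesh \cite{AL}. Let $\Gamma_k\subset U(p^k)$ be the irreducible extension of $(\Z/p)^{2k}$ by the center $S^1$, and let $\Delta_k\cong(\Z/p)^k$ act on $\C^{p^k}$ by the regular representation. Write $X^\diamond$ for the unreduced suspension of $X$. Arone and Lesh proved that $(\Lcal_{p^k})^{\Gamma_k}$ is the symplectic Tits building $\TSp{k}$, and that $(\Lcal_{p^k})^{\Delta_k}$ has the suspended building $\TGL{k}^\diamond$ as a retract \cite[Theorems 1.2 and 1.3]{AL}. They also stated that a wedge of $(k-1)$-spheres is a retract of the fixed point space of each coisotropic subgroup of $\Gamma_k$, and they conjectured the homotopy type for $\Delta_k$ \cite[Corollary 1.5 and Conjecture 1.8]{AL}.

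In this paper we describe the entire homotopy type, for all $n$ and for all closed subgroups with solvable component group. Scalars act trivially on $\Lcal_n$, so only the image $G$ of $H$ in $PU(n)$ matters. Let $C$ be the centralizer of $G$ in $PU(n)$. It acts on $(\Lcal_n)^H$.

\begin{definition}\label{def: standard}
A subgroup $\Theta\subseteq C$ is \emph{standard} if there is an identification $\C^n\cong V_0\otimes\C^m$ under which $\Theta=E\times PU(m)$, where $E\subset PU(V_0)$ is a finite abelian group of squarefree exponent. We let $\Theta$ act on $\Lcal_m$ through $PU(m)$. A \emph{standard summand} is a based $C$-space of the form
\[
C_+\wedge_{\Theta}\Sigma^d\Lcal_m^\diamond,\qquad d\geq0 .
\]
\end{definition}

Since $\Lcal_1$ is empty, a standard summand with $m=1$ is $(C/E)_+\wedge S^d$. Here is our main result.

\begin{theorem}\label{thm: solvable}
\SolvableText
\end{theorem}

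The summands are produced by an explicit recursion, given in Propositions~\ref{prop: isotropic} and~\ref{prop: anisotropic}. The coisotropic subgroups of $\Gamma_k$ act on $\C^{p^k}$ without multiplicity, so the following corollary applies to them. We regard a point as an empty wedge.

\begin{corollary}\label{cor: spheres}
If $\pi_0H$ is solvable and no irreducible representation of $H$ occurs twice in $\C^n$, then $\bigl((\Lcal_n)^H\bigr)^\diamond$ is homotopy equivalent to a wedge of spheres.
\end{corollary}

\begin{proof}
The identity component of $C$ is a torus. Hence $m=1$ in every summand, and $C/E$ is a finite disjoint union of tori. For $d\geq1$ it follows that $(C/E)_+\wedge S^d$ is a wedge of spheres. If a summand with $d=0$ occurs, then the suspension is disconnected, so $(\Lcal_n)^H$ is empty and its suspension is $S^0$.
\end{proof}

For $p$-toral groups the recursion can be solved. If $G$ is an elementary abelian $p$-group, then commutators of lifts to $U(n)$ define an alternating form on $G$. We say that $G$ has \emph{type $(s,t)$} if this form has rank $2s$ and its radical has dimension $t$. Suppose that some identification $\C^n\cong\C^{p^d}\otimes\C^{n/p^d}$ carries $H$ into $\Gamma_d\otimes1$. Then we write $\Theta_d$ for the standard subgroup $(\Gamma_d/S^1)\times PU(n/p^d)$, which is unique up to conjugacy in $C$ (Lemma~\ref{lem: unique}).

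\begin{theorem}\label{thm: p-toral}
Let $H\subset U(n)$ be a $p$-toral subgroup that is not contained in $S^1$. Suppose that $G$ is elementary abelian of type $(s,t)$ and that the character of $H$ vanishes on nonscalar elements. Then there is a $C$-equivariant homotopy equivalence
\[
(\Lcal_n)^H\simeq
\bigvee_{\substack{s+t\leq d\leq 2s+t\\ p^d\mid n}}\ \bigvee_{a_d}\
C_+\wedge_{\Theta_d}\Sigma^{d-1}\Lcal_{n/p^d}^\diamond ,
\]
where the number of copies is given, in terms of a Gaussian binomial coefficient, by
\[
a_{s+t+j}=p^{\,s^2+2st+\binom t2+j(j-1)}\binom{s}{j}_{p^2}.
\]
For all other $p$-toral $H\not\subseteq S^1$, the space $(\Lcal_n)^H$ is $C$-equivariantly contractible.
\end{theorem}

The nonequivariant form of the last sentence is due to \cite{BJLSW}. In the coisotropic case we can also keep track of the normalizer. A coisotropic subgroup of $\Gamma_k$ is conjugate to $\Gamma_s\otimes\Delta_t$, acting on $\C^{p^s}\otimes\C^{p^t}$, for some $s+t=k$. We take $\TSp{0}$ to be empty.

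\begin{theorem}\label{thm: coisotropic}
Let $H=\Gamma_s\otimes\Delta_t$, with $s+t=k$ and $t\geq1$. Let $N$ be the normalizer of $G$ in $PU(p^k)$, and let $M\subset N$ be the stabilizer of the decomposition $\{\C^{p^s}\otimes e_i\}$. Then $M$ is an extension of $\Sp_s(\F_p)\times\GL_t(\F_p)$ by $(\Z/p)^{2k}$, and there is an $N$-equivariant homotopy equivalence
\[
(\Lcal_{p^k})^H\simeq N_+\wedge_M\bigl(\TSp{s}^\diamond\wedge\TGL{t}^\diamond\bigr).
\]
The space $N/M$ is a disjoint union of $p^{2st}$ tori of dimension $p^t-1$. Nonequivariantly, $(\Lcal_{p^k})^H$ is a wedge of $p^{\,k^2-\binom{t+1}2}$ copies of $\bigl((S^1)^{p^t-1}\bigr)_+\wedge S^{k-1}$.
\end{theorem}

The case $s=0$ is an equivariant form of \cite[Conjecture 1.8]{AL}. We neither use nor address the branching conjecture from which that statement was derived.

\begin{remark}\label{rem: join}
The proof of \cite[Corollary 1.5]{AL} quotes a join formula from \cite{BJLSW}, namely $(\Lcal_{mp^s})^{\Gamma_s}\simeq\Lcal_m*\TSp{s}$. The right side is the term $d=s$ of Theorem~\ref{thm: p-toral}. Thus the formula is correct when $p\nmid m$, but it omits summands when $p\mid m$. Example~\ref{ex: four} verifies this directly in the smallest case. For coisotropic subgroups the join formula misses the factor $p^{2st}$ in Theorem~\ref{thm: coisotropic}. The statement of \cite[Corollary 1.5]{AL} is nevertheless true, by that theorem.
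\end{remark}

One would like to have Theorem~\ref{thm: solvable} for all closed subgroups, but this is impossible.

\begin{proposition}\label{prop: simple}
\SimpleText
\end{proposition}

Our method has several sources. The operations on decompositions and the subposet of nontransitive decompositions come from \cite{BJLSW} and \cite{AL}. Proposition~\ref{prop: isotropic} is a version of the complementation formula of Bj\"orner and Walker \cite{BW}, which is used equivariantly in \cite{AB}. Applying that formula along a chief series is the method by which Kratzer and Th\'evenaz \cite{KT} treated subgroup lattices of solvable groups. It suffices here as long as some minimal normal subgroup of $G$ lifts to an abelian subgroup of $U(n)$. When there is no such subgroup, the subposet that one would like to collapse need not be contractible. The main work of the paper is to choose a normal subgroup for which all the attaching maps are nevertheless null. The choice is in the spirit of Gasch\"utz's theory of crowns \cite{Gaschutz}. The null homotopy uses the action of a complement on a fully ramified section, an action studied by Isaacs \cite{Isaacs}.

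\bigskip
\noindent\emph{Organization of the paper}\\
\indent Section~\ref{sec: background} contains background on projective representations and on posets with an action of a compact Lie group. In Section~\ref{sec: abelian} we filter a fixed point space by means of an abelian normal subgroup. Theorems~\ref{thm: solvable}, \ref{thm: p-toral} and~\ref{thm: coisotropic} are proved in Sections~\ref{sec: solvable}, \ref{sec: p-toral} and~\ref{sec: coisotropic}, respectively. Section~\ref{sec: nonsolvable} treats nonsolvable groups.

All subgroups are closed. The space $X^\diamond$ is based at one of its cone points, and $\emptyset^\diamond=S^0$. We use the equivariant equivalence $(X*X')^\diamond\simeq X^\diamond\wedge X'^\diamond$ without comment.

\section{Background on projective representations and $\Lcal(V)$}\label{sec: background}

We begin with notation. Let $V$ be a Hermitian vector space of dimension $n\geq1$, and let $\Lcal(V)$ be its poset of proper orthogonal decompositions. We write $\lambda\leq\mu$ if $\lambda$ refines $\mu$, and $\cl(\lambda)$ for the set of components of $\lambda$. For $G\subseteq PU(V)$, let $\tilde G$ be the preimage of $G$ in $U(V)$, and let $\tilde g$ denote a lift of $g\in G$. Representations of $\tilde G$ are always unitary, with $S^1$ acting by scalar multiplication. Put
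\[
X_G(V)=\bigl(\Lcal(V)^G\bigr)^\diamond,\qquad C=C(V)=C_{PU(V)}(G).
\]
If a group $K$ acts projectively on another space $U$, then $X_K(U)$ and $C(U)$ refer to the image of $K$ in $PU(U)$.

Each $c\in C$ determines a character $\chi_c$ of $G$ by $\tilde c\tilde g=\chi_c(g)\tilde g\tilde c$. Taking determinants shows that $\chi_c^n=1$. The identity component $C_0$ consists of those $c$ for which $\chi_c=1$.

Let $D\subset PU(V)$ be an elementary abelian $p$-group of type $(s,t)$. We call $D$ \emph{isotropic} if $s=0$, that is, if $\tilde D$ is abelian, and \emph{nondegenerate} if $t=0$. The following facts are standard (see, for example, \cite{BJLSW}).
\begin{itemize}
\item An isomorphism $D\to D'$ that preserves the commutator forms lifts to an isomorphism $\tilde D\to\tilde D'$ that is the identity on $S^1$.
\item The group $\tilde D$ has $p^t$ irreducible representations, all of dimension $p^s$. They are permuted transitively by tensoring with characters of $D$.
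\item If $D$ is nondegenerate, then $\tilde D\cong\Gamma_s$, and $\tilde D$ spans a full matrix algebra of degree $p^s$.
\end{itemize}
We call a representation of $\tilde D$ \emph{balanced} if its character vanishes outside $S^1$. Equivalently, all the irreducibles occur in it with the same multiplicity. A balanced representation is determined by its dimension, which can be any multiple of $p^{s+t}$. If $t=0$, every representation is balanced.

Next we deal with the topology of our posets. Let $N$ be a compact Lie group. A \emph{finite $N$-poset} is a poset on which $N$ acts with closed stabilizers and with finitely many orbits of chains. We topologize the set of chains of each length as the disjoint union of its orbits. The realization is then a finite $N$-CW complex. An equivariant function between disjoint unions of orbits is automatically continuous, so the usual tools for discrete posets are available. In particular, equivariant poset maps $f\leq g$ are $N$-homotopic, and we may use barycentric subdivision.

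The $G$-fixed set of a homogeneous $U(V)$-space is a closed submanifold whose components are $C_0$-orbits (\cite[Lemma 1.1]{May}; see also \cite[Lemma 2.3]{AL}). Apply this to the spaces of chains in $\Lcal(V)$. We find that $\Lcal(V)^G$, with its usual topology, is a finite $N$-poset for any subgroup $N\subseteq PU(V)$ that contains $C$ and normalizes $G$.

\begin{lemma}\label{lem: attach}
Let $\Pcal$ be a finite $N$-poset, let $\Mcal\subseteq\Pcal$ be an invariant antichain, and put $\Pcal'=\Pcal\setminus\Mcal$. For $\mu\in\Mcal$, let $\Omega_\mu=\Pcal_{<\mu}*\Pcal_{>\mu}$ be the link of $\mu$. Let $[\mu]$ run over the orbits in $\Mcal$.
\begin{enumerate}
\item If each $\Omega_\mu$ is $N_\mu$-contractible, then $\Pcal'\to\Pcal$ is an $N$-equivalence.
\item If $\Pcal'$ is $N$-contractible, then $\Pcal\simeq_N\bigvee_{[\mu]}N_+\wedge_{N_\mu}\Omega_\mu^\diamond$.
\item If each inclusion $\Omega_\mu\to\Pcal'$ factors, up to $N_\mu$-homotopy, through an $N_\mu$-contractible space, then
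\[
\Pcal^\diamond\simeq_N\Pcal'^{\,\diamond}\vee\bigvee_{[\mu]}N_+\wedge_{N_\mu}\Sigma\,\Omega_\mu^\diamond .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A chain meets $\Mcal$ at most once. So $\Pcal$ is obtained from $\Pcal'$ by attaching the spaces $N\times_{N_\mu}\Cone(\Omega_\mu)$ along $N\times_{N_\mu}\Omega_\mu$, which gives (1) and (2). In the same way, $\Pcal^\diamond$ is obtained from $\Pcal'^{\,\diamond}$ by attaching the contractible spaces $N_+\wedge_{N_\mu}\Cone(\Omega_\mu)^\diamond$ along $N_+\wedge_{N_\mu}\Omega_\mu^\diamond$. Hence $\Pcal^\diamond$ is the homotopy cofiber of
\[
\textstyle\bigvee_{[\mu]}N_+\wedge_{N_\mu}\Omega_\mu^\diamond\longrightarrow\Pcal'^{\,\diamond}.
\]
Under the hypothesis of (3), this based map is equivariantly null.
\end{proof}

Our last piece of background is Clifford theory. For a normal subgroup $D$ of $G$, define subposets
\[
\Str_D(V)\subseteq\Ntr_D(V)\subseteq\Lcal(V)^G .
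\]
The first consists of those $\lambda$ for which $D$ acts trivially on $\cl(\lambda)$, and the second of those for which $D$ does not act transitively. As in \cite{AL}, let $\lambda/D$ be obtained from $\lambda$ by summing the components in each $D$-orbit.

\begin{lemma}\label{lem: Clifford}
Let $N\subseteq PU(V)$ contain $C$ and normalize both $G$ and $D$.
\begin{enumerate}
\item The inclusion $\Str_D(V)\to\Ntr_D(V)$ is an $N$-equivalence.
\item If $V$ is not isotypic for $\tilde D$, then $\Str_D(V)$ is $N$-contractible.
\item If $V$ is isotypic for $\tilde D$, write $V=W\otimes V'$, where $\tilde D$ acts irreducibly on the first factor. Then $G$ acts projectively on $V'$, and $\Str_D(V)\cong\Lcal(V')^G$. If moreover $D$ is connected, or has no nontrivial $G$-invariant character, then $C=1\times C(V')$ and this isomorphism is $C$-equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
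For (1), use $\lambda\leq\lambda/D$. For (2), let $\lambda_{\mathrm{iso}}$ be obtained by splitting each component of $\lambda$ into its $\tilde D$-isotypic parts, and let $\lambda_D$ be the isotypic decomposition of $V$, which is proper. Then $\lambda\geq\lambda_{\mathrm{iso}}\leq\lambda_D$ is an equivariant contraction.

In case (3), the group $\tilde G$ normalizes the algebra $\End(W)\otimes1$ spanned by $\tilde D$, so $G\subseteq PU(W)\times PU(V')$. The $\tilde D$-invariant subspaces of $V$ are those of the form $W\otimes u$, which gives the isomorphism. For $c\in C$, the restriction of $\chi_c$ to $D$ is $G$-invariant and of finite order. Under either extra hypothesis it is trivial, so $\tilde c$ commutes with $\End(W)\otimes1$. Finally, an element of $1\times PU(V')$ centralizes $G$ exactly when it lies in $1\times C(V')$.
\end{proof}

\section{Filtering by an abelian normal subgroup}\label{sec: abelian}

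In this section $G\subset PU(V)$ is any finite group and $D$ is an abelian normal subgroup. We call $\mu\in\Lcal(V)^G$ \emph{$D$-transitive} if $D$ acts transitively on $\cl(\mu)$. For such a $\mu$ we always use the following notation:
\[
U\in\cl(\mu)\ \text{is a chosen component},\quad K=\{g\in G: gU=U\},\quad I=K\cap D .
\]
Then $G=DK$, and $V$ is induced from the representation $U$ of $\tilde K$. The group $I$ is normalized by $D$ and by $K$, so it is normal in $G$. Let $\Tcal_\mu$ be the poset of normal subgroups of $G$ that lie strictly between $I$ and $D$.

Let $\Pcal_i\subseteq\Lcal(V)^G$ consist of $\Ntr_D(V)$ together with the $D$-transitive decompositions that have at most $i$ components. Then $\Pcal_1=\Ntr_D(V)$ and $\Pcal_n=\Lcal(V)^G$, and each $\Pcal_i\setminus\Pcal_{i-1}$ is an antichain.

\begin{lemma}\label{lem: link}
If $\mu$ is $D$-transitive with $i$ components, then its link in $\Pcal_i$ is $\Ntr_I(U)*\Tcal_\mu$, where $\Ntr_I(U)\subseteq\Lcal(U)^K$. The group $C_\mu$ acts trivially on $\Tcal_\mu$.
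\end{lemma}

\begin{proof}
The $G$-invariant coarsenings of $\mu$ correspond to the subgroups between $K$ and $G=DK$. These are the groups $D_1K$, where $I\subseteq D_1\subseteq D$ and $D_1$ is normal in $G$. The coarsening that corresponds to $D_1$ is $\mu/D_1$, which is fixed by $C_\mu$. It is $D$-transitive, so it lies in $\Pcal_i$ whenever it is proper.

Restriction to $U$ identifies the strict $G$-invariant refinements of $\mu$ with $\Lcal(U)^K$. Such a refinement has more than $i$ components, so it lies in $\Pcal_i$ only if it is not $D$-transitive. It is $D$-transitive exactly when its restriction to $U$ is $I$-transitive.
\end{proof}

We also need the stabilizer of $\mu$. Suppose that $D=I\times J$, with $J$ normal in $G$. Then $G=J\rtimes K$, and $J$ permutes $\cl(\mu)$ freely and transitively. Let $Y\subseteq\End(V)$ be the algebra spanned by $\tilde J$, with the normalized trace inner product. Lifts of the elements of $J$ form an orthonormal basis of $Y$, and evaluation is a unitary isomorphism
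\begin{equation}\label{eq: tensor}
Y\otimes U\xrightarrow{\ \cong\ }V .
\end{equation}
In these terms $\tilde J$ acts by left multiplication on $Y$, an element $k\in\tilde K$ acts by $y\otimes v\mapsto kyk^{-1}\otimes kv$, and $\mu=\{\C\tilde\jmath\otimes U\}_{j\in J}$. Let $Z$ be the group of $G$-fixed elements of $J$, and let $\hat Z$ be the group of $G$-invariant characters of $J$. We let $\psi\in\hat Z$ act on $Y$ by $\tilde\jmath\mapsto\psi(j)\tilde\jmath$.

\begin{lemma}\label{lem: stabilizer}
In this situation the following hold.
\begin{enumerate}
\item We have $C_\mu=(Z\times\hat Z)\times C(U)$, where $Z\times\hat Z$ acts on the first factor of \eqref{eq: tensor} and $C(U)$ acts on the second. The action of $C_\mu$ on the refinements of $\mu$ in $\Lcal(V)^G$ is through $C(U)$.
\item Let $\mu'$ be another $D$-transitive decomposition, with a component $U'$ whose stabilizer is $K$. If $U'$ is isomorphic to the tensor product of $U$ with a character of $K$, then $\mu'\in C\mu$.
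\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in C_\mu$, and write $cU=jU$ with $j\in J$. Since $K$ stabilizes $cU$, we have $K=jKj^{-1}$. Hence $[j,K]\subseteq J\cap K=1$, and $j\in Z$. The group $Z$ is central in $C_\mu$ and permutes $\cl(\mu)$ freely. So $C_\mu$ is the direct product of $Z$ and the stabilizer of $U$ in $C$.

If $c\in C$ stabilizes $U$, then $\tilde c(\tilde\jmath v)=\chi_c(j)\,\tilde\jmath\,\tilde cv$ for $v\in U$. Thus $\tilde c=\psi\otimes u$, where $\psi=\chi_c|_J\in\hat Z$ and $u=\tilde c|_U$ represents an element of $C(U)$. Conversely, every such $\psi\otimes u$ commutes with $\tilde J$ and $\tilde K$ up to scalars. The group $Z\subseteq G$ fixes all of $\Lcal(V)^G$, and $\hat Z$ acts by a scalar on each component of $\mu$. This proves (1).

For (2), choose a unitary map $u\colon U\to U'$ that commutes with $\tilde K$ up to scalars. Then $1\otimes u\colon Y\otimes U\to Y\otimes U'$ represents an element of $C$ that carries $\mu$ to $\mu'$.
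\end{proof}

We can now take the first of the two recursive steps.

\begin{proposition}\label{prop: isotropic}
Let $B$ be a minimal normal subgroup of $G$ that is elementary abelian and isotropic. Then there is a $C$-equivalence
\[
\Lcal(V)^G\simeq\bigvee_{[\mu]}C_+\wedge_{C_\mu}X_K(U),
\]
where $[\mu]$ runs over the $C$-orbits of $B$-transitive decompositions. For each of them, $K$ is a complement to $B$ in $G$. Further, $C_\mu=(B\times\hat B)\times C(U)$ if $B$ is central in $G$, where $\hat B$ is the character group of $B$, and $C_\mu=C(U)$ otherwise.
\end{proposition}

\begin{proof}
The group $\tilde B$ is abelian and does not consist of scalars, so $V$ is not isotypic for it. By Lemma~\ref{lem: Clifford}, $\Ntr_B(V)$ is $C$-contractible. If $\mu$ is $B$-transitive, then $I$ is a proper subgroup of $B$ that is normal in $G$, so $I=1$. Hence the $B$-transitive decompositions form an antichain, and by Lemma~\ref{lem: link} the link of $\mu$ is $\Lcal(U)^K$. Now apply Lemma~\ref{lem: attach}(2). The last assertion is Lemma~\ref{lem: stabilizer} with $J=B$, since $B$ and its dual are irreducible $G$-modules.
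\end{proof}

\section{Fixed points of solvable groups acting on $\Lcal_n$}\label{sec: solvable}

The goal of this section is our main theorem.

\begin{SolvableTheorem}
\SolvableText
\end{SolvableTheorem}

We must handle finite solvable groups with no isotropic minimal normal subgroup. We will show that for a suitable $D$, the filtration of Section~\ref{sec: abelian} splits after one suspension. An example shows that $D$ has to be chosen with care.

\begin{example}\label{ex: bad}
Let $W=\C^2$, and let $A\rtimes\Z/3\subset PU(W)$ be the tetrahedral group, where $A=\Gamma_1/S^1$. It preserves no decomposition of $W$. Let $G=(A\times A)\rtimes\Z/3$ act on $V=W\otimes W^*$, and take $D=A\times1$. By Lemma~\ref{lem: Clifford}, $\Ntr_D(V)$ is empty. On the other hand, the lines in $V=\End(W)$ spanned by the elements of $\Gamma_1$ form a $G$-invariant decomposition. So $\Ntr_D(V)^\diamond=S^0$ is not a wedge summand of the connected space $X_G(V)$. The trouble is that the stabilizer of the identity matrix contains a second copy of $A$, which centralizes $D$ but does not commute with $\tilde D$.
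\end{example}

Part (3) of the next lemma rules out this behavior. We write $F(G)$ and $\Phi(G)$ for the Fitting and Frattini subgroups, and $h(G)$ for the Fitting length of a finite solvable group. Thus $h(G)=h(G/F(G))+1$ if $G\neq1$. Fitting length does not increase on passing to subgroups or quotients, and the length of a product is the maximum of the lengths of the factors. We use two classical facts about a finite solvable group $G$ \cite[III.4.2 and III.4.5]{Huppert}: the subgroup $F(G)$ contains its centralizer, and if $\Phi(G)=1$, then $F(G)$ is abelian and is the product of the minimal normal subgroups of $G$.

\begin{lemma}\label{lem: choice}
Let $G\neq1$ be a finite solvable subgroup of $PU(V)$ with no isotropic minimal normal subgroup. Then, for some prime $p$, there is a normal elementary abelian $p$-subgroup $D\neq1$ with the following properties.
\begin{enumerate}
\item $D$ is a direct sum of isomorphic irreducible $\F_pG$-modules.
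\item Every $G$-submodule of $D$ is nondegenerate.
\item Let $\mu$ be $D$-transitive, and let $J$ be the orthogonal complement of $I$ in $D$. Then $C_K(D)$ acts trivially by conjugation on the algebra $Y$ spanned by $\tilde J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (2) holds for every normal elementary abelian subgroup. Indeed, the radical of a submodule is normal in $G$ and isotropic, so it contains no minimal normal subgroup.

If $\Phi(G)\neq1$, let $D$ be a minimal normal subgroup of $G$ inside $\Phi(G)$. Then $G=DK$ forces $K=G$, so there are no $D$-transitive decompositions and (3) is vacuous.

Suppose that $\Phi(G)=1$. Choose a minimal normal subgroup $B$ for which $h(G/C_G(B))$ is as large as possible. Let $D$ be the product of all minimal normal subgroups that are isomorphic to $B$ as $G$-modules. Then (1) holds. Since $F(G)$ is the intersection of the centralizers $C_G(B')$ of the minimal normal subgroups $B'$, the group $G/F(G)$ embeds in the product of the groups $G/C_G(B')$. Hence
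\begin{equation}\label{eq: length}
h\bigl(G/F(G)\bigr)\leq h\bigl(G/C_G(B)\bigr).
\end{equation}

Assume that (3) fails. Since $J$ is a sum of irreducible submodules, some $x\in C_K(D)$ acts nontrivially on the matrix algebra $Y_1$ spanned by $\tilde B_1$, for some irreducible submodule $B_1\subseteq J$. Let $\bar K$ be the image of $K$ in $\Aut(Y_1)$. The group $B_1$ also embeds in $\Aut(Y_1)$, by conjugation, and it is its own centralizer there. To see this, note that an automorphism commuting with $B_1$ multiplies the elements of $\tilde B_1$ by a character of $B_1$, and by nondegeneracy every character arises from conjugation by an element of $B_1$.

The image of $x$ is therefore a nontrivial element of $\bar K\cap B_1$. This intersection is $K$-invariant, so $B_1\subseteq\bar K$. Thus $B_1$ is a self-centralizing minimal normal subgroup of $\bar K$. It follows that $B_1$ is the only minimal normal subgroup of $\bar K$ and that $F(\bar K)=B_1$. Since $\bar K/B_1\cong K/C_K(B_1)\cong G/C_G(B)$, we get
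\begin{equation}\label{eq: length 2}
h(\bar K)=h\bigl(G/C_G(B)\bigr)+1 .
\end{equation}

The group $I$ is orthogonal to $B_1$, so it acts trivially on $Y_1$. We therefore have a surjection $\pi\colon G\to G/D\cong K/I\to\bar K$. Suppose that a minimal normal subgroup $B'$ of $G$ is not killed by $\pi$. Then $\pi$ maps $B'$ isomorphically onto $B_1$. This isomorphism is $K$-equivariant, and $D$ acts trivially on both groups, so it is $G$-equivariant. But then $B'\subseteq D\subseteq\ker\pi$, which is absurd. So $\pi$ kills $F(G)$, and $h(\bar K)\leq h(G/F(G))$. This contradicts \eqref{eq: length} and \eqref{eq: length 2}.
\end{proof}

Until the end of the proof of Proposition~\ref{prop: anisotropic}, we fix $G$ and $D$ as in Lemma~\ref{lem: choice}. By (2), no submodule of $D$ has a nontrivial $G$-fixed element. The commutator form identifies each submodule with its dual, so no submodule has a nontrivial $G$-invariant character either.

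Let $\mu$ be $D$-transitive, and let $J$ and $Y$ be as in (3), so that $D=I\times J$. For a submodule $J_1\subseteq J$, write $Y(J_1)\subseteq Y$ for the matrix algebra spanned by $\tilde J_1$.

\begin{lemma}\label{lem: algebras}
There are commutative unital $*$-subalgebras $\Acal(J_1)\subseteq Y(J_1)$, indexed by the nonzero submodules $J_1\subseteq J$, with the following properties. Each $\Acal(J_1)$ is stable under conjugation by $K$ and is larger than $\C$. If $J_1\subseteq J_2$, then $\Acal(J_1)$ commutes with $\Acal(J_2)$.
\end{lemma}

\begin{proof}
The solvable group $K/C_K(D)\cong G/C_G(D)$ is nontrivial, and it acts faithfully on each irreducible submodule of $D$. Let $Q/C_K(D)$ be a minimal normal subgroup of it. This is an elementary abelian $\ell$-group. We have $\ell\neq p$, because a normal $p$-subgroup acts trivially on an irreducible module in characteristic $p$.

Each $q\in Q$ acts on $Y(J_1)$ as conjugation by a unitary element $u_1(q)\in Y(J_1)$, which is unique up to a scalar. By Lemma~\ref{lem: choice}(3), this action factors through $Q/C_K(D)$. So the commutator of $u_1(q)$ and $u_1(q')$ is a scalar whose order divides $\ell$. Taking determinants in $Y(J_1)$ shows that its order is also a power of $p$. Hence the elements $u_1(q)$ commute with each other. Let $\Acal(J_1)$ be their span. It is $K$-stable because $Q$ is normal in $K$, and it is larger than $\C$ because $Q$ acts nontrivially on $J_1$.

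Suppose that $J_1\subseteq J_2$, and let $u_2(q')\in Y(J_2)$ be defined in the same way. On $Y(J_1)$, conjugation by $u_2(q')$ agrees with the action of $q'$, and hence with conjugation by $u_1(q')$. So it fixes every $u_1(q)$.
\end{proof}

\begin{lemma}\label{lem: null}
If $\mu$ has $i$ components, then the inclusion of its link into $\Pcal_{i-1}$ factors, up to $C_\mu$-homotopy, through a $C_\mu$-contractible space.
\end{lemma}

\begin{proof}
Identify $V$ with $Y\otimes U$ by \eqref{eq: tensor}. By Lemma~\ref{lem: stabilizer}, $C_\mu$ acts only on the second factor. By Lemmas~\ref{lem: link} and~\ref{lem: Clifford}(1), we may replace the link by its subposet $\Omega=\Str_I(U)*\Tcal_\mu$. We index the elements of $\Tcal_\mu$ by the proper nonzero submodules $J_1$ of $J$. The two kinds of elements of $\Omega$ are the following decompositions of $V$:
\[
\{\C\tilde\jmath\otimes u\}_{j\in J,\ u\in\cl(\lambda)}\quad\text{for }\lambda\in\Str_I(U),
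\qquad
\mu/J_1=\{\tilde\jmath\,Y(J_1)\otimes U\}_{j\in J}.
\]
Let $\Omega^+$ be obtained from $\Omega$ by adjoining $J$ as a greatest element, and put
\[
\Ecal=\bigl(\Omega^+\times\{0<1\}\bigr)\setminus\{(J,1)\}.
\]
The map $(x,\varepsilon)\mapsto(x,0)$ is a deformation retraction of $\Ecal$ onto $\Omega^+\times\{0\}$. So $\Ecal$ is $C_\mu$-contractible.

We assign a decomposition $\theta(z)$ of $V$ to each $z\in\Ecal$, equivariantly for $C_\mu$. Let $\theta(x,1)$ be the decomposition $x$ itself, and let
\[
\theta(\lambda,0)=\{Y\otimes u\}_{u\in\cl(\lambda)},\qquad
\theta(J_1,0)=\{Ye\otimes U\}_{e},
\]
where $e$ runs over the minimal projections of $\Acal(J_1)$. Both of these are proper orthogonal decompositions. The group $K$ permutes their components. The group $J$ preserves each component because it acts by left multiplication on $Y$. The group $I$ preserves each component because it acts trivially on $Y$ and on $\cl(\lambda)$. Hence $\theta(x,0)\in\Str_D(V)$ for all $x\in\Omega^+$.

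Say that two decompositions \emph{commute} if the orthogonal projections onto their components commute. We claim that $\theta(z)$ and $\theta(z')$ commute whenever $z\leq z'$.
\begin{itemize}
\item If both elements lie in $\Omega\times\{1\}$, the decompositions are comparable.
\item For $(\lambda,0)\leq(\lambda',\varepsilon)$, the projections onto the components of $\lambda$ and $\lambda'$ commute, and $\theta(\lambda,0)$ does not involve the factor $Y$.
\item For $(\lambda,0)\leq(J_1,\varepsilon)$, the projections act on different tensor factors.
\item For $(J_1,0)\leq(J_2,0)$, the projections are right multiplications by elements of $\Acal(J_1)$ and $\Acal(J_2)$, which commute by Lemma~\ref{lem: algebras}.
\item For $(J_1,0)\leq(J_2,1)$, right multiplication by $\Acal(J_1)\subseteq Y(J_2)$ preserves each subspace $\tilde\jmath\,Y(J_2)$.
\end{itemize}
These are all the cases.

It follows that for each nonempty chain in $\Ecal$, the values of $\theta$ on the chain have a coarsest common refinement, which is $G$-invariant. If the chain meets $\Omega^+\times\{0\}$, this decomposition refines an element of $\Str_D(V)$, so it lies in $\Ntr_D(V)$. Otherwise it is the least element of a chain in $\Omega$. In both cases it lies in $\Pcal_{i-1}$. We obtain an equivariant order-reversing map from the barycentric subdivision of $\Ecal$ to $\Pcal_{i-1}$. On the subdivision of $\Omega\times\{1\}$ it sends each chain to its least element, so there it is equivariantly homotopic to the inclusion of $\Omega$.
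\end{proof}

The second recursive step follows. Write $V=W\otimes V'$, where $W$ is the irreducible representation of $\tilde D$. For each $D$-transitive $\mu$, write $U=W_I\otimes U'$, where $W_I$ is the irreducible representation of $\tilde I$.

\begin{proposition}\label{prop: anisotropic}
We have $C=C(V')$ and $C_\mu=C(U')$, and there is a $C$-equivalence
\[
X_G(V)\simeq X_G(V')\vee\bigvee_{[\mu]}C_+\wedge_{C_\mu}\Sigma\bigl(X_K(U')\wedge\Tcal_\mu^\diamond\bigr),
\]
where $[\mu]$ runs over the $C$-orbits of $D$-transitive decompositions. Each $\Tcal_\mu^\diamond$ is a wedge of spheres on which $C_\mu$ acts trivially.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: Clifford}, $C=C(V')$ and $\Pcal_1\simeq\Lcal(V')^G$. By Lemma~\ref{lem: stabilizer}, $C_\mu=C(U)$. Now apply Lemma~\ref{lem: Clifford} to the images of $I$ and $K$ in $PU(U)$. It gives $C(U)=C(U')$ and $\Ntr_I(U)\simeq\Lcal(U')^K$. The splitting follows from Lemmas~\ref{lem: link}, \ref{lem: null} and~\ref{lem: attach}(3), applied to each inclusion $\Pcal_{i-1}\subseteq\Pcal_i$ in turn.

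Finally, $J\cong B^r$ for an irreducible module $B$, whose endomorphism ring is a finite field $\F_q$. So $\Tcal_\mu$ is the poset of proper nonzero subspaces of $\F_q^r$. By the Solomon--Tits theorem \cite{Buildings}, $\Tcal_\mu^\diamond$ is a wedge of $q^{\binom r2}$ spheres of dimension $r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: solvable}]
We prove by induction on $\dim V$ that $X_G(V)$ is a finite wedge of standard summands whenever $\pi_0G$ is solvable. If $G=1$, then $X_G(V)=\Lcal_n^\diamond$ is itself a standard summand.

Suppose that the identity component $G_0$ is nontrivial. It acts trivially on the set of components of any invariant decomposition, so $\Lcal(V)^G=\Str_{G_0}(V)$. By Lemma~\ref{lem: Clifford}, either this space is $C$-contractible, or it is $\Lcal(V')^G$ with $C=C(V')$ and $\dim V'<\dim V$. In the second case the inductive hypothesis applies.

Otherwise $G$ is a nontrivial finite solvable group, and one of Propositions~\ref{prop: isotropic} and~\ref{prop: anisotropic} applies. Both express $X_G(V)$ as a finite wedge of spaces
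\[
C_+\wedge_{E'\times C(V_1)}\Sigma^eX_{G_1}(V_1).
\]
Here $V\cong V_2\otimes V_1$ with $\dim V_1<\dim V$, and $G_1$ is a subgroup of $G$ that acts projectively on $V_1$. The group $E'\subset PU(V_2)$ is elementary abelian and acts trivially on $X_{G_1}(V_1)$. By induction, $X_{G_1}(V_1)$ is a wedge of standard summands $C(V_1)_+\wedge_\Theta\Sigma^d\Lcal_m^\diamond$. Each of these contributes $C_+\wedge_{E'\times\Theta}\Sigma^{d+e}\Lcal_m^\diamond$ to $X_G(V)$, and $E'\times\Theta$ is standard.
\end{proof}

When $H$ is irreducible, $(\Lcal_n)^H$ is the finite poset of orthogonal systems of imprimitivity of $H$. In this case the suspension in Corollary~\ref{cor: spheres} can be removed.

\begin{corollary}
If $H$ is irreducible and $\pi_0H$ is solvable, then every component of $(\Lcal_n)^H$ is homotopy equivalent to a wedge of spheres.
\end{corollary}

\begin{proof}
We follow the same induction. The group $C$ is finite, and the representations $V'$, $U$ and $U'$ are all irreducible. The case $G_0\neq1$ is as before, and in the case of Proposition~\ref{prop: isotropic} the claim follows from Corollary~\ref{cor: spheres}. In the case of Proposition~\ref{prop: anisotropic}, the space $\Lcal(V)^G$ is built from $\Pcal_1\simeq\Lcal(V')^G$ by attaching finitely many cones along null-homotopic maps. Each cone adds either an isolated point or a wedge summand $X_K(U')\wedge\Tcal_\mu^\diamond$, which is a wedge of spheres.
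\end{proof}

\section{Fixed points of $p$-toral groups acting on $\Lcal_n$}\label{sec: p-toral}

In this section we prove Theorem~\ref{thm: p-toral}. We first look at the smallest case in which two values of $d$ occur.

\begin{example}\label{ex: four}
Let $p=2$, and let $\Gamma_1$ act on the first factor of $\C^2\otimes\C^2$. Filter the fixed point space using $D=G\cong(\Z/2)^2$. Then $\Pcal_1\simeq\Lcal_2\cong\mathbb{R}P^2$. A transitive decomposition with two components has $\tilde K$ abelian, so it has a nontransitive refinement. Hence $\Pcal_2=\Pcal_3$ is connected. By Lemma~\ref{lem: stabilizer}, the transitive decompositions into four lines form a single orbit $O=PU(2)/(\Z/2)^2$. The link of each one consists of three points. So
\[
(\Lcal_4)^{\Gamma_1}/\Pcal_3\simeq O_+\wedge(S^1\vee S^1),
\]
and $H_1\bigl((\Lcal_4)^{\Gamma_1}\bigr)$ surjects onto $\Z^2$. In contrast, the join of $\Lcal_2$ with the three points of $T\Sp_1(\F_2)$ is simply connected. Theorem~\ref{thm: p-toral} gives
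\[
(\Lcal_4)^{\Gamma_1}\simeq\bigvee_2\Sigma\mathbb{R}P^2\ \vee\ \bigvee_2O_+\wedge S^1 .
\]
As a check, take fixed points under the second copy of $\Gamma_1$. It fixes three points of $\mathbb{R}P^2$ and six points of $O$, so we get $4+12=16$ circles. This agrees with $(\Lcal_4)^{\Gamma_2}\cong T\Sp_2(\F_2)$.
\end{example}

\begin{lemma}\label{lem: unique}
The subgroup $\Theta_d$ and its action on $\Lcal_{n/p^d}$ are unique up to conjugacy in $C$.
\end{lemma}

\begin{proof}
Suppose that $G$ lies in two copies $E$ and $E'$ of $\Gamma_d/S^1$. By Witt's theorem there is an isometry $E\to E'$ that is the identity on $G$. It lifts to an isomorphism $\tilde E\to\tilde E'$. Since $\tilde E$ has only one irreducible representation, this isomorphism is conjugation by a unitary map. That map represents an element of $C$, and it carries one tensor decomposition of $\C^n$ to the other.
\end{proof}

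\begin{proof}[Proof of Theorem~\ref{thm: p-toral}]
If $G_0\neq1$, then its preimage in $U(n)$ is a torus that does not consist of scalars. So $\Lcal(V)^G=\Str_{G_0}(V)$ is $C$-contractible by Lemma~\ref{lem: Clifford}. Next suppose that $G$ is a finite $p$-group that is not elementary abelian. Then $\Phi(G)$ contains a central subgroup $B$ of order $p$. It is isotropic and has no complement, so the wedge in Proposition~\ref{prop: isotropic} is empty.

Now let $G$ be elementary abelian of type $(s,t)$. Put
\[
f_{s,t}(x)=p^{\,s^2+2st+\binom t2}\,x^{s+t}\prod_{i=0}^{s-1}\bigl(1+p^{2i}x\bigr).
\]
By the $q$-binomial theorem, $a_d$ is the coefficient of $x^d$ in $f_{s,t}$. These polynomials satisfy $f_{0,0}=1$ and
\begin{align}
f_{s,t}&=p^{2s+t-1}x\,f_{s,t-1}&&(t\geq1),\label{eq: rec 1}\\
f_{s,0}&=p^{2s-1}x\,(f_{s-1,0}+f_{s-1,1})&&(s\geq1).\label{eq: rec 2}
\end{align}
We prove the following statement by induction on $|G|$. If $V$ is not balanced, then $X_G(V)$ is $C$-contractible. If $V$ is balanced, then $X_G(V)$ is a wedge with $a_d$ copies of $C_+\wedge_{\Theta_d}\Sigma^d\Lcal_{n/p^d}^\diamond$ for each $d$ with $p^d\mid n$. This is clear for $G=1$. For $G\neq1$ we use Proposition~\ref{prop: isotropic}, which describes $\Lcal(V)^G$ itself, so the inductive step also gives the unsuspended statement of the theorem.

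Choose $B\subseteq G$ of order $p$, inside the radical if $t\geq1$. It has $p^{2s+t-1}$ complements $K$. By Lemma~\ref{lem: stabilizer}(2), the $C$-orbits of $B$-transitive decompositions correspond to the pairs $(K,U)$, where $U$ is a representation of $\tilde K$ that induces to $V$. Here $U$ is taken up to isomorphism and tensoring with characters of $K$. (Elements of $C$ preserve $K$, and they change $U$ only by such a character.)

We have $V\cong\C^p\otimes U$ and $C_\mu=(B\times\hat B)\times C(U)$, where $B\times\hat B$ acts on $\C^p$ as $\Gamma_1/S^1$. The abelian group $G$ lies in $C_\mu$, and its projection to $C(U)$ is the image of $K$. Hence the product of $B\times\hat B$ with the subgroup $\Theta_{d-1}$ for $U$ is the subgroup $\Theta_d$ for $V$. So each summand of $X_K(U)$ with index $d-1$ contributes one summand with index $d$. It remains to count the summands.

\emph{Suppose that $t\geq1$.} Then $K$ has type $(s,t-1)$, and $\tilde B$ is central in $\tilde G$. The representation induced from $U$ restricts to $U^{\oplus p}$ on $\tilde K$, and its character vanishes outside $\tilde K$. So $K$ embeds in $PU(U)$, and $U$ is balanced if and only if $V$ is. If $V$ is not balanced, then every $X_K(U)$ is contractible. If $V$ is balanced, then for each $K$ there is exactly one $U$, the balanced representation of dimension $n/p$. This gives \eqref{eq: rec 1}.

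\emph{Suppose that $t=0$.} Then $V$ is balanced, and $K$ has type $(s-1,1)$. Since $\tilde G$ has only one irreducible representation, every representation $U$ of $\tilde K$ of dimension $n/p$ induces to $V$. The kernel of $K\to PU(U)$ lies in the radical of $K$, which has order $p$. By induction, only two kinds of $U$ can contribute.
\begin{itemize}
\item The kernel is the radical. Then $U$ is isotypic, and it is unique up to tensoring with a character. The image of $K$ has type $(s-1,0)$.
\item The kernel is trivial and $U$ is balanced. There is one such $U$ if $p^{s+1}\mid n$, and none otherwise.
\end{itemize}
These give the two terms of \eqref{eq: rec 2}. If $p^{s+1}\nmid n$, then the absence of the second kind does no harm, because $xf_{s-1,1}$ is divisible by $x^{s+1}$ and we only use the coefficients of $x^d$ with $p^d\mid n$.
\end{proof}

\section{Fixed points of coisotropic subgroups of $\Gamma_k$}\label{sec: coisotropic}

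The induction in Section~\ref{sec: p-toral} breaks the symmetry of $G$ by choosing $B$. To retain the action of the normalizer, we filter by the whole radical at once. We use \cite[Theorem 1.2]{AL} in the following form: sending a decomposition to the common stabilizer of its components is an isomorphism from $(\Lcal_{p^s})^{\Gamma_s}$ to the poset $\TSp{s}$ of proper coisotropic subspaces of $\Gamma_s/S^1$.

\begin{proof}[Proof of Theorem~\ref{thm: coisotropic}]
The group $G$ has type $(s,t)$, and $V=\C^{p^k}$ is balanced. Let $R\cong(\Z/p)^t$ be the radical of $G$. It is normalized by $N$, so the filtration of Section~\ref{sec: abelian} with $D=R$ is $N$-invariant. By Lemma~\ref{lem: Clifford}, $\Pcal_1$ is $N$-contractible.

Let $\mu$ be $R$-transitive, with $I\neq1$. Since $\tilde I$ is central in $\tilde G$, all components of $\mu$ are isomorphic as representations of $\tilde I$. As $V$ is not isotypic for $\tilde I$, neither is $U$. The group $N_\mu$ is generated by $G$, which acts trivially on $\Lcal(V)^G$, and by the stabilizer of $U$ in $N_\mu$, which normalizes $K$ and $I$. So the contraction of $\Ntr_I(U)$ in Lemma~\ref{lem: Clifford} is $N_\mu$-equivariant, and the link of $\mu$ is $N_\mu$-contractible by Lemma~\ref{lem: link}. Lemma~\ref{lem: attach}(1) now shows that $\Pcal_{p^t-1}$ is $N$-contractible.

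The remaining decompositions are those with $I=1$. They form an antichain $\Mcal$. For $\mu\in\Mcal$, the group $K$ is one of the $p^{2st}$ complements to $R$ in $G$, and $U$ has dimension $p^s$. So $U$ is the irreducible representation of $\tilde K\cong\Gamma_s$. Conversely, for every complement $K$ this representation induces to $V$. The link of $\mu$ is $\TSp{s}*\TGL{t}$, and $N_\mu$ acts on it through its conjugation actions on $K$ and $R$.

Fix $K$. Since $U$ is unique up to isomorphism, the corresponding elements of $\Mcal$ form a single orbit of $C_0$, by the proof of Lemma~\ref{lem: stabilizer}(2). The group $C_0$ is a torus of dimension $p^t-1$, because $V$ is the sum of $p^t$ distinct irreducibles. By Lemma~\ref{lem: stabilizer}(1), $C_\mu\cong R\times\hat R\times K\cong(\Z/p)^{2k}$ is finite. So $\Mcal$ is a disjoint union of $p^{2st}$ tori of dimension $p^t-1$.

Every isometry of $G$ lifts to an automorphism of $\tilde G$ that fixes $S^1$. This automorphism preserves the balanced representation, so it is induced by an element of $N$. The isometries of $G$ permute the complements to $R$ transitively, with stabilizer $\Sp(K)\times\GL(R)$. Hence $\Mcal\cong N/M$ and $M/C_\mu\cong\Sp_s(\F_p)\times\GL_t(\F_p)$. The equivariant statement now follows from Lemma~\ref{lem: attach}(2).

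Finally, $C_\mu$ acts trivially on the link. By the Solomon--Tits theorem, the space $\TSp{s}^\diamond\wedge\TGL{t}^\diamond$ is a wedge of $p^{s^2+\binom t2}$ spheres of dimension $k-1$. Since $s^2+2st+\binom t2=k^2-\binom{t+1}2$, the last statement follows.
\end{proof}

\section{Nonsolvable groups}\label{sec: nonsolvable}

We finish by showing that the hypothesis of Theorem~\ref{thm: solvable} cannot be dropped.

\begin{SimpleProposition}
\SimpleText
\end{SimpleProposition}

\begin{proof}
Let the simple group $G$ act on $V=\C[G]$ by left translation. We first show that $\Lcal(V)^G$ is connected. The subposet $\Ntr_G(V)$ is contractible by Lemma~\ref{lem: Clifford}. Let $\mu$ be a transitive decomposition, with a component $U$ whose stabilizer is $K$. Then $\dim U=|K|$, and $U$ contains the trivial representation of $K$ by Frobenius reciprocity. If $K\neq1$, then $U$ is reducible, so $\mu$ has a refinement in $\Ntr_G(V)$. If $K=1$, then $\mu$ has a proper coarsening with nontrivial stabilizer. So $\Lcal(V)^G$ is connected, and $X_G(V)$ is simply connected.

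Suppose that $X_G(V)$ is $C$-equivalent to a wedge of spaces $C_+\wedge_{E\times PU(m)}\Sigma^d\Lcal_m^\diamond$. The integer $m$ divides the multiplicity of each irreducible representation of $G$ in $V$, and the trivial representation occurs once. So every summand has the form $(C/E)_+\wedge S^d$, and simple connectivity forces $d\geq2$. It follows that $H_1\bigl(X_G(V)^Q\bigr)=0$ for every subgroup $Q\subseteq C$.

Now let $Q$ be the group of right translations, and let $\epsilon$ be the decomposition into the lines spanned by the elements of $G$. It has no strict refinement. Its $(G\times Q)$-invariant coarsenings correspond to the normal subgroups of $G$, so it is also maximal in the finite poset $\Lcal(V)^{G\times Q}$. That poset contains a second element, the isotypic decomposition of $V$. Hence it is disconnected, and $H_1\bigl(X_G(V)^Q\bigr)\neq0$. This is a contradiction.
\end{proof}

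Every finite nonsolvable group has a subgroup with a nonabelian simple quotient. So the solvable groups form the largest subgroup-closed class of finite groups all of whose representations satisfy the conclusion of Theorem~\ref{thm: solvable}. The obstruction above is an equivariant one, and it involves a representation with multiplicities. We do not know whether Corollary~\ref{cor: spheres} holds without the hypothesis of solvability.

\end{document}
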